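# No early warning can be on time above a critical rate of parameter change

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments on a thermoacoustic system have shown that an early warning signal (EWS) based on the Hurst exponent arrives after the bifurcation when a parameter is ramped quickly, and that reversing the parameter may then fail to prevent tipping. They leave open whether a better indicator would succeed. We answer this question for the noisy subcritical Hopf normal form, in the limit of rare false alarms. Let $\lambda$ be the baseline decay rate, $r$ the rate at which it is ramped down, and $\alpha$ the permitted false-alarm probability per relaxation time. We prove that the largest probability with which any EWS can warn before the bifurcation is asymptotically $\operatorname{erf}\big(e^{-3/2}\lambda r^{-1/2}\alpha^{2r/\lambda^2}\big)$. An alarm that knows neither the onset nor the rate of the ramp attains this value, and it works at rates where every fixed-window indicator fails. For faster ramps, we derive the distribution of the earliest possible alert and the largest probability of preventing tipping with an actuator of given delay and speed.

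**Introduction**

A system approaching a bifurcation recovers ever more slowly from perturbations, and EWSs are designed to detect this slowing down (1). When the parameter moves at a finite rate, the warning time shrinks (2), and the slowing down may become visible only beyond the bifurcation (3,4). Radhakrishnan et al. (5) examined the consequences in a horizontal Rijke tube, cutting the heater voltage when the Hurst exponent crossed a threshold. At 2 mV/s the alerts preceded the Hopf point. At 30 and 80 mV/s they followed it, and tipping was prevented in only 76 and 6 of 100 trials, respectively. The failures were the trials with the latest alerts.

These findings concern one indicator with one threshold. Other work has measured the skill of warnings through likelihood ratios and error trade-offs (6,7), and has quantified the information that a slowly driven record carries about the type of bifurcation (8). Safe overshoots have been analysed for parameter paths prescribed in advance (9,10). To our knowledge, the best achievable probabilities of a timely warning and of an alarm-triggered rescue have not been determined.

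The appropriate tools come from sequential change detection. We use the cumulative sum test (11), banks of one-sided tests (12), change-of-measure bounds (13), and accumulated information as a clock (14). Asymptotic results for non-stationary changes (15) and for detection before a deadline (16) rely on information that grows in an essentially deterministic way. Near a bifurcation its random part decides the outcome. We also use the classical observation that, past a swept bifurcation, noise acts as a random initial amplitude (17,18).

In the present study, we compute the distribution of the information available at the Hopf point. We then relate the information gathered beyond that point to the energy that makes the system tip. This gives upper bounds for all indicators, together with an alarm that attains them. The study is analytical, and the proofs are given in Methods.

## Results

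We consider the subcritical Hopf normal form

$$dz=(a(t)+i\omega)z\,dt+(g+ig')|z|^2z\,dt+\sigma\,dW,\qquad g>0,$$

where $W$ is a standard planar Brownian motion. The growth rate $a$ equals $-\lambda$ at baseline and $-\lambda+rt$ during a ramp. We measure time in units of $1/\lambda$ and $z$ in units of $\sigma/\sqrt\lambda$. A rotating frame removes $\omega$ and $g'$ without changing the law of the noise, and we obtain

$$dz=\Big(a+\frac{\rho}{K}\Big)z\,dt+dW,\qquad \rho=|z|^2,\qquad a=-1+u. \tag{1}$$

Here $K=\lambda^2/(g\sigma^2)$ is the baseline ratio of the energy of the unstable cycle to that of the fluctuations. Tipping corresponds to blow-up of $z$.

Under the baseline law $P_0$ we have $u=0$. Under the ramp law $P$ we have $u=\varepsilon t$ with $\varepsilon=r/\lambda^2$, so the Hopf point is crossed at $t_c=1/\varepsilon$. In both cases $z(0)$ has the stationary law of the linearized baseline equation, a circular Gaussian with $\mathbb E\rho=1$.

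An *alarm* is any rule that is on or off at each time according to the record so far. It may also depend on independent randomness, such as sensor noise. Its on-times form a closed set, and monitoring ends at blow-up. The alarm has *level* $\alpha$ if, under $P_0$, the probability that it is on at some moment of any given unit interval is at most $\alpha$. Its first on-time in $t\ge0$ is the alert time $\tau$.

We write $L=\log(1/\alpha)$ and let $L\to\infty$. Our upper bounds hold even if the designer knows the onset and the rate of the ramp. They are attained by a single bank of likelihood ratio tests that uses neither (see Methods), which we call the *optimal alarm*.

We first ask whether the alert can precede the bifurcation.

**Theorem 1.** *Let $K\ge L^2$ and fix $\varepsilon_{\max}$. Uniformly for $1/L\le\varepsilon\le\varepsilon_{\max}$,*

$$\sup_{\text{alarms of level }\alpha}P(\tau\le t_c)=\operatorname{erf}(\chi)+o(1),\qquad \chi=e^{-3/2}\,\varepsilon^{-1/2}\,\alpha^{2\varepsilon}. \tag{2}$$

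*The optimal alarm attains this value. A level-$\alpha$ alarm that only monitors the rise of*

$$S_t=\frac{\rho(t)}2+\int_0^t\Big(\frac\rho2-1-\frac{\rho^2}K\Big)dt' \tag{3}$$

*above its recent minimum attains at least $\operatorname{erf}(\sqrt e\,\chi/2)-o(1)$.*

Solving Eq. (2) for the rate shows that a timely warning can be given with probability $p\in(0,1)$ up to, and not beyond,

$$r_W=\frac{\lambda^2}{4L}\Big[\log\frac{4L}{\log L}-3-2\log\operatorname{erf}^{-1}(p)+o(1)\Big]. \tag{4}$$

This critical rate does not depend on the noise intensity. It already assumes perfect observation, so better sensors cannot raise it. The simple statistic (3) costs at most a factor $\sqrt e/2\approx0.82$ in $\chi$, and hence has the same critical rate to leading order.

The indicator in (5) is computed from a moving window of fixed length, as the variance and autocorrelation usually are. Such indicators fall far short of Eq. (4).

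**Proposition 1.** *Consider the linear model ($g=g'=0$), stationary before the ramp. Suppose that the state of a level-$\alpha$ alarm at time $t$ depends on the record only through $[t-\Delta,t]$, with $\Delta$ fixed. Then $P(\tau\le t_c)\to0$ whenever $L^{-2}\log^3L\le\varepsilon\le\varepsilon_{\max}$.*

The optimal alarm therefore tolerates ramps that are faster by a factor of at least order $L/\log^2L$.

Next we fix $\varepsilon$, so that the ramp is faster than $r_W$, and ask how late the alert must be. Define

$$v(t)=c_\varepsilon e^{a(t)^2/\varepsilon},\qquad c_\varepsilon=e^{-1/\varepsilon}+\sqrt{\frac\pi\varepsilon}\,\big(1+\operatorname{erf}\varepsilon^{-1/2}\big),\qquad I(t)=\frac12\int_0^tu^2v\,dt'.$$

Well past the bifurcation, $v$ is the mean energy of the linear response and $I$ is the mean information it carries.

**Theorem 2.** *Fix $\varepsilon$ and let $K/L\to\infty$. Uniformly in $t>0$,*

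$$\sup_{\text{alarms of level }\alpha}P(\tau\le t)=e^{-L/I(t)}+o(1). \tag{5}$$

*The optimal alarm attains this value for all $t$ at once. For that alarm,*

$$\frac{a(\tau)^2}{\varepsilon}-\log\frac{4L}{c_\varepsilon\sqrt{\varepsilon\log L}}$$

*converges in law to a standard Gumbel variable.*

In dimensional terms, the earliest alert comes at a growth rate of about $\sqrt{r\log L}$, with a scatter on the scale $\frac12\sqrt{r/\log L}$. Delay and dispersion, the two causes of failure identified in (5), thus persist for the best possible indicator.

A late alert may still be early enough for prevention. Suppose that after the alert the ramp continues for a dead time $\theta\ge0$. The growth rate then falls with slope $\kappa\in(0,\infty]$ to a value $-b\in[-1,0)$, where it is held. The case $\kappa=\infty$ models the direct cut-off into the bistable region used in (5). We say that tipping is *prevented* if there is no blow-up before time $L$, which is much longer than the manoeuvre.

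Let $a_t(\cdot)$ be the parameter path for an alert at time $t$, and set

$$v_t(t')=v(0)\exp\Big(2\int_0^{t'}a_t\Big),\qquad E(t)=\int_0^\infty v_t(t')\,dt'.$$

**Theorem 3.** *Fix $\varepsilon,\theta,\kappa,b$, with $\theta>0$ or $\kappa<\infty$, and let $K/L\to\infty$. Let the deadline $t_*$ be the unique large solution of*

$$\frac{2E(t_*)}{I(t_*)}=\frac KL. \tag{6}$$

*Then*

$$\sup_{\text{alarms of level }\alpha}P(\text{tipping is prevented})=e^{-L/I(t_*)}+o(1). \tag{7}$$

*The optimal alarm attains this value. Apart from an event of vanishing probability, it prevents tipping exactly when $\tau<t_*$. If instead $\theta=0$ and $\kappa=\infty$, it prevents tipping with probability tending to one.*

This yields a second critical rate.

**Corollary.** *Fix $\gamma>0$. If $\kappa<\infty$ and $K=L^{1+\gamma}$, put $\varepsilon_P=\gamma\kappa$. If $\kappa=\infty$, $\theta>0$ and $K=Le^{\gamma\sqrt{\log L}}$, put $\varepsilon_P=\gamma^2/(4\theta^2)$. In either case the best probability of prevention tends to one for $\varepsilon<\varepsilon_P$ and to zero for $\varepsilon>\varepsilon_P$.*

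With the dimensional reversal rate $r_{\rm rev}=\kappa\lambda^2$ and dead time $t_d=\theta/\lambda$, the two thresholds are

$$r_P=r_{\rm rev}\frac{\log(K/L)}{\log L}\qquad\text{and}\qquad r_P=\frac{\log^2(K/L)}{4t_d^2\log L}. \tag{8}$$

**Discussion**

We have found three regimes. Below $r_W$, an alert can precede the bifurcation. Between $r_W$ and $r_P$, every alarm is late, but a reversal can still prevent tipping, as Theorem 3 shows for each fixed $\varepsilon<\varepsilon_P$. Above $r_P$, no alarm of the prescribed level makes the given reversal succeed. The first limit is set by the damping and the tolerance for false alarms. The second also depends on the actuator and the size of the basin. In particular, a late warning does not by itself cause failure, since an instantaneous actuator still succeeds.

Theorem 3 offers an explanation for the separation between successful and failed trials in (5). At 30 mV/s, their alerts came at 2.31–2.37 V and 2.39–2.41 V, respectively. In the model, a trial in which noise seeds a small oscillation reveals the ramp late. By then the growth rate is high, and the oscillation is amplified more strongly during the reversal. The initially quietest trials are therefore the ones that tip. This agreement is qualitative, and we have not fitted the model to the data.

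The results have three limitations. First, they are asymptotic in $\alpha$, and convergence may be slow; inequality (10) below is the bound that holds at every $\alpha$. Second, attaining the limits requires a known baseline model and continuous observation of the critical mode. Third, we assume one mode, white noise, and a parameter that changes only the growth rate. A drifting frequency, other responsive modes, or a direct measurement of the parameter would supply further information. Testing the statistic (3) against windowed indicators at equal false-alarm levels would be a natural next experiment.

**Materials and Methods**

We use Itô's formula, Girsanov's theorem and standard martingale inequalities (19). The letters $c$ and $C$ denote positive constants that do not depend on $L$ or on the alarm. "With high probability" (w.h.p.) means with probability tending to one. The symbols $O_P$ and $o_P$ denote orders in probability, and $\langle\cdot,\cdot\rangle$ is the planar inner product.

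**Accumulated information and the optimal alarm**

For a trial function $\tilde u(t)$, the log-likelihood ratio against the baseline is

$$\ell^{\tilde u}_t=\int_0^t\tilde u\,\big\langle z,\;dz+(1-\rho/K)z\,dt'\big\rangle-\frac12\int_0^t\tilde u^2\rho\,dt'.$$

Put $Q_t=\int_0^tu^2\rho\,dt'$ with $u(t')=\varepsilon t'$. Under $P$, substituting Eq. (1) gives

$$\ell^{\tilde u}_t=\frac12Q_t+\int_0^t\tilde u\langle z,dW\rangle-\frac12\int_0^t(u-\tilde u)^2\rho\,dt'. \tag{9}$$

Let $T(q)$ be the time at which $Q$ reaches $q$ on the uninterrupted ramp. It precedes blow-up, because a finite $\int\rho\,dt$ keeps $z$ bounded by Gronwall's inequality. Set $H=\lceil L\rceil$ and $q_\pm=2L\pm4L^{2/3}$.

The optimal alarm uses a clock with spacing $L^{-3}$ and arbitrary phase. At each tick $t_0$, and for each multiple $\tilde\varepsilon$ of $L^{-3}$ in $(0,L]$, it starts a test with $\tilde u=\tilde\varepsilon(t-t_0)_+$ and runs it for time $H$. The alarm is on when some running test has $\ell^{\tilde u}\ge h=L+9\log L$.

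Under the baseline, from any initial state, $e^{\ell^{\tilde u}}$ is a positive local martingale starting at one. Each test therefore reaches $h$ with probability at most $e^{-h}$. For large $L$, at most $L^9$ tests run during a unit interval, so the alarm has level $\alpha$.

**Lemma 1.** *(a) For every alarm of level $\alpha$ and all $q,x>0$,*

$$P\big(\tau\le T(q)\wedge H\big)\le H\alpha\,e^{q/2+x}+e^{-x^2/(2q)}. \tag{10}$$

*In particular, $\tau>T(q_-)\wedge H$ w.h.p.*

*(b) Let $K\to\infty$ and $1/L\le\varepsilon\le\varepsilon_{\max}$. For the optimal alarm, $P\big(T(q_+)\le H,\ \tau>T(q_+)\big)\to0$.*

*Proof.* (a) Let $T=T(q)\wedge H$. Since $Q_T\le q$, Novikov's condition holds, and the likelihood ratio of $P$ to $P_0$ on the record up to $T$ is $e^{\ell^u_T}$. By Eq. (9), $\ell^u_T$ is at most $q/2$ plus a martingale with quadratic variation at most $q$. Hence $P(\ell^u_T>q/2+x)\le e^{-x^2/(2q)}$. Moreover,

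$$P(\tau\le T,\ \ell_T^u\le q/2+x)\le e^{q/2+x}P_0(\tau\le H)\le e^{q/2+x}H\alpha.$$

This proves Eq. (10). The last claim follows with $q=q_-$ and $x=L^{2/3}$.

(b) Take the test started at the first tick $t_0\ge0$ with the largest trial rate $\tilde\varepsilon\le\varepsilon$. On $[0,H]$ it satisfies $0\le\tilde u\le u$ and $u-\tilde u\le CL^{-2}$. Let $T=T(q_+)\wedge H$. Since $u\ge1/L$ for $t\ge1$,

$$\int_0^T\rho\,dt\le\int_0^{1\wedge T}\rho\,dt+L^2q_+=O_P(L^3).$$

The last term of Eq. (9) is thus $o_P(1)$, and the martingale term is $O_P(\sqrt L)$. On $\{T(q_+)\le H\}$ we get $\ell^{\tilde u}_T=L+2L^{2/3}+O_P(\sqrt L)$, which exceeds $h$ w.h.p. ∎

**Distribution of the information at the Hopf point**

Put $R=\varepsilon^{-1/2}$, $s=\sqrt\varepsilon\,(t-t_c)$ and $y=\varepsilon^{1/4}z$. For $-R\le s\le0$, with a standard planar Brownian motion $B$,

$$dy=\Big(s+\frac{|y|^2}{K\varepsilon}\Big)y\,ds+dB,\qquad \varepsilon Q_{t_c}=\int_{-R}^0\Big(1-\frac{|s|}R\Big)^2|y|^2\,ds. \tag{11}$$

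Let $Y$ solve $dY=sY\,ds+dB$ with $Y(-R)=y(-R)$, so that $\mathbb E|Y(-R)|^2=1/R$.

**Lemma 2.** *Let $f$ be Lipschitz on $[0,1]$ with $f(0)=1$. If $R\to\infty$, $R^2\le L$ and $K\ge L^2$, then, in law,*

$$\int_{-R}^0f(|s|/R)\,|y|^2ds-\log R\ \longrightarrow\ \Xi+\int_0^1\frac{f(x)-1}{x}\,dx,\qquad P(\Xi\ge x)=\operatorname{erf}(e^{-x}).$$

*Proof.* *Step 1: removal of the cubic term.* For $s'\le s\le0$, the kernel $k(s,s')=e^{(s^2-s'^2)/2}$ increases in $s'$ and is at most one. Integrating the stochastic convolution by parts shows that, on a unit interval starting at $j$,

$$\sup|Y|\le|Y(j)|+2\sup|B-B(j)|.$$

The variances of $Y(j)$ are bounded, so Gaussian tails and a union bound give

$$\sup_{[-R,0]}|Y|^2=O_P\big(\log(2+R)\big). \tag{12}$$

In particular, $\sup|Y|\le\log L$ w.h.p. We also have

$$y(s)-Y(s)=\frac1{K\varepsilon}\int_{-R}^sk(s,s')\,|y|^2y\,ds',\qquad \int_{-R}^sk(s,s')\,ds'\le\frac C{1+|s|},\qquad K\varepsilon\ge L.$$

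As long as $|y|\le2\log L$, it follows that $|y-Y|\le C\log^3L/\big(L(1+|s|)\big)$. Hence w.h.p. $|y|$ never reaches $2\log L$, and

$$\int_{-R}^0\big||y|^2-|Y|^2\big|\,ds\le CL^{-1}\log^5L.$$

We may therefore replace $y$ by $Y$.

*Step 2: the case $f=1$.* Fix an integer $n\ge1$. By Itô's formula,

$$\mathbb E\Big[e^{-n\int_s^0|Y|^2}\,\Big|\,Y(s)\Big]=e^{-\varphi(s)|Y(s)|^2-\psi(s)},$$

where

$$\varphi'=2\varphi^2-2s\varphi-n,\qquad \psi'=-2\varphi,\qquad \varphi(0)=\psi(0)=0.$$

For $s\le0$, the interval $0\le\varphi\le\sqrt{n/2}$ is invariant as $s$ decreases. The substitution $2\varphi=s-w'/w$ gives $w''=(s^2+1+2n)w$, with $w(0)=1$ and $w'(0)=0$. Thus

$$w(s)=e^{-s^2/2}\,{}_1F_1\big(\tfrac{1+n}2;\tfrac12;s^2\big),\qquad e^{-\psi(-R)}=\frac{e^{R^2/2}}{w(R)}.$$

Averaging over $Y(-R)$ contributes the factor $(1+\varphi(-R)/R)^{-1}$, which tends to one. For $\beta>0$ and $x\to\infty$, we have ${}_1F_1(\beta;\frac12;x)\sim\sqrt\pi\,e^xx^{\beta-1/2}/\Gamma(\beta)$ (20). With $\Xi_R=\int_{-R}^0|Y|^2ds-\log R$, we obtain

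$$\mathbb E\,e^{-n\Xi_R}\longrightarrow\frac{1}{\sqrt\pi}\,\Gamma\Big(\frac{1+n}2\Big).$$

These are the moments of the density $2\pi^{-1/2}e^{-x^2}$ on $x>0$, which is determined by its moments. Hence $e^{-\Xi_R}$ converges in law to a variable with distribution function $\operatorname{erf}$.

*Step 3: general $f$.* The mean $m(s)=\mathbb E|Y(s)|^2$ solves $m'=2sm+2$ with $m(-R)=1/R$. Therefore

$$m(s)=\frac1{|s|}-\int_{-R}^s\frac{e^{s^2-s'^2}}{s'^2}\,ds',\qquad 1-\frac1{2s^2}\le|s|\,m(s)\le1.$$

By dominated convergence, the mean of $\int_{-R}^0(f(|s|/R)-1)|Y|^2ds$ tends to $\int_0^1(f(x)-1)x^{-1}dx$. For $s'<s$, the covariance of $|Y(s)|^2$ and $|Y(s')|^2$ is $m(s')^2e^{s^2-s'^2}$. Since $|f(|s|/R)-1|\le C|s|/R$, the variance of the integral is at most

$$CR^{-2}\iint_{-R<s'<s<0}e^{s^2-s'^2}ds'\,ds=O(R^{-2}\log R).$$

The integral thus converges in probability to the stated constant. ∎

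**Probability of a timely warning**

*Proof of Theorem 1.* Since $t_c\le H$, Lemma 1 gives $P(\tau\le t_c)\le P(Q_{t_c}\ge q_-)+o(1)$ for every alarm. For the optimal alarm it gives $P(\tau\le t_c)\ge P(Q_{t_c}\ge q_+)-o(1)$. Put $x_L=2\varepsilon L-\log R$, so that $\chi=e^{-3/2-x_L}$. To prove uniform convergence it suffices to treat subsequences of three kinds.

1) If $\varepsilon$ stays bounded away from zero, then $Q_{t_c}=O_P(1)$. Both probabilities and $\chi$ tend to zero.

2) If $\varepsilon\to0$ and $x_L\to+\infty$, then $\varepsilon q_--\log R=(1-2L^{-1/3})x_L-o(1)\to\infty$. By Lemma 2, both probabilities again tend to zero, as does $\chi$.

3) If $\varepsilon\to0$ and $x_L$ is bounded above, then $\varepsilon L=O(\log L)$, so $\varepsilon q_\pm-\log R=x_L+o(1)$. Apply Lemma 2 to Eq. (11) with $f=(1-x)^2$, for which the additive constant is $-3/2$. Both probabilities equal $P(\Xi\ge x_L+3/2)+o(1)=\operatorname{erf}(\chi)+o(1)$.

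This proves Eq. (2).

For the simple alarm, note that $\langle z,dz\rangle=d\rho/2-dt$. The increment $S_t-S_{t_0}$ is therefore the log-likelihood ratio for $\tilde u=1$ on $[t_0,t]$. Let the alarm be on when this increment is at least $L+\log(H+2)$ for some tick $t_0\in[t-H,t]$ of a unit-spaced clock. The martingale bound used above shows that it has level $\alpha$.

Only case 3 needs an argument. Under $P$, we have $dS=(a+\frac12)\rho\,dt+\langle z,dW\rangle$. Up to $t_c$, the martingale has quadratic variation $O_P(\varepsilon^{-1}\log R)$. For the tick $t_0$ nearest to $t_c/2$, it follows that

$$2\varepsilon(S_{t_c}-S_{t_0})=\int_{-R}^0(1-2|s|/R)_+\,|y|^2ds+o_P(1).$$

For $f=(1-2x)_+$, the constant in Lemma 2 is $-1-\log2$. Also $\varepsilon\log(H+2)\to0$. The alarm is therefore on at $t_c$ with probability at least

$$\operatorname{erf}(e^{-1-\log2-x_L})-o(1)=\operatorname{erf}(\sqrt e\,\chi/2)-o(1).\qquad∎$$

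*Proof of Proposition 1.* Let $G$ be the event that $\rho\le L/(8(\Delta+2))$ throughout $[-\Delta,t_c]$. By Eq. (12), which holds for every $\varepsilon\le\varepsilon_{\max}$, we have $\sup\rho=O_P(\varepsilon^{-1/2}\log L)=o_P(L)$. Hence $G$ holds w.h.p.

Whether the alarm is on during $[j,(j+1)\wedge t_c]$ depends only on the path over $[j-\Delta,(j+1)\wedge t_c]$. The initial point of this path is circular Gaussian, with mean energy $1$ under $P_0$ and at least $1$ under $P$. It contributes at most $\rho(j-\Delta)$ to the log-likelihood ratio of the path.

Since $u\le1$ on this interval, Eq. (9) shows that on $G$ the log-likelihood ratio is at most $L/8$ plus a martingale with quadratic variation at most $L/8$. The probability that $G$ holds and the log-likelihood ratio exceeds $L/2$ is thus at most $e^{-L/4}$. Changing measure as in Lemma 1 and summing over the integers $0\le j<t_c$ gives

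$$P(\tau\le t_c)\le P(G^c)+\lceil t_c\rceil\big(e^{-L/4}+\alpha e^{L/2}\big)\to0.\qquad∎$$

**Delay and dispersion of the alerts**

From now on $\varepsilon$ is fixed, $K/L\to\infty$, and $\bar a=\sqrt{\varepsilon\log L}$. On the ramp $v'=2av$. Integration by parts gives, as $a=a(t)\to\infty$,

$$\int_0^tv\,dt'=\frac v{2a}\big(1+O(a^{-2})\big),\qquad I=\frac{u^2v}{4a}\big(1+O(a^{-2})\big),\qquad \frac{I'}I=2a+O(a^{-1}). \tag{13}$$

Let $t_1>t_c$ satisfy $v(t_1)=L^{1/2}$. Define the *seed* $X=\rho(t_1)/v(t_1)$ on the uninterrupted ramp.

To find its law, put $A=\int_0^ta$ and $\zeta=e^{-A}z$. Then

$$\zeta_t=M_t+\frac1K\int_0^te^{2A}|\zeta|^2\zeta\,dt',\qquad M_t=z(0)+\int_0^te^{-A}dW.$$

The martingale $M$ is bounded in mean square. Its limit is circular Gaussian with second moment $1+2\int_0^\infty e^{-2A}dt=v(0)$, which is the origin of the constant $c_\varepsilon$. Since $K^{-1}\int_0^{t_1}e^{2A}dt\to0$, the stopping argument of Step 1 gives $\sup_{[0,t_1]}|\zeta-M|=o_P(1)$.

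Thus $X=|\zeta_{t_1}|^2/v(0)$ converges in law to a unit exponential variable. In addition, $Q_{t_1}=O_P(L^{1/2}\bar a)=o_P(L)$. By Lemma 1, every alarm has $\tau>t_1$ w.h.p.

The next lemma retains the nonlinearity up to blow-up.

**Lemma 3.** *Let $\hat v$ be $v$ on the uninterrupted ramp, or $v_\tau$ if the alert triggers a reversal. Let $t_2$ be the earlier of $t_1+\log^2L$ and the first time after $t_1$ at which $\hat v$ returns to $L^{1/2}$. Then $U=\hat v/\rho$ satisfies, uniformly on $[t_1,t_2]$ until blow-up,*

$$U(t)=\frac1X-\frac2K\int_{t_1}^t\hat v\,dt'+O_P(L^{-1/4}\log L). \tag{14}$$

*Proof.* With a scalar Brownian motion $\beta$,

$$d\rho=(2a\rho+2\rho^2/K+2)\,dt+2\sqrt\rho\,d\beta.$$

Itô's formula and $\hat v'=2a\hat v$ give

$$dU=-\frac{2\hat v}K\,dt+\frac{2U^2}{\hat v}\,dt-\frac{2U^{3/2}}{\sqrt{\hat v}}\,d\beta.$$

Work on the event $\{\tau>t_1,\ 1/C\le X\le C\}$, which is determined at time $t_1$, and stop if $U$ reaches $2/X$. The integral of the second term and the quadratic variation of the third are then $O(L^{-1/2}\log^2L)$. Doob's inequality gives Eq. (14) up to the stop. The first term is negative, so w.h.p. the stop is not reached. Finally, the limiting probability of the event tends to one as $C\to\infty$. ∎

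*Proof of Theorem 2.* Define $t_X$ by $I(t_X)=L/X$, and put $t_\pm=t_X\pm1/(\bar a\log L)$. By Eq. (13), $a(t_X)/\bar a\to1$ in probability, and

$$\frac1K\int_0^{t_+}v\,dt=O_P\Big(\frac L{K\log L}\Big)=o_P\Big(\frac1{\log L}\Big).$$

Lemma 3 then gives $\rho=Xv\,(1+o_P(1/\log L))$ on $[t_1,t_+]$ for the uninterrupted ramp. Using Eq. (13) once more,

$$Q_{t_\pm}=2XI(t_\pm)\big(1+o_P(1/\log L)\big)=2L\Big(1\pm\frac{2+o_P(1)}{\log L}\Big).$$

So w.h.p. $t_-<T(q_-)<T(q_+)<t_+<H$. By Lemma 1, w.h.p.

$$\tau>t_-\ \text{ for every alarm},\qquad t_-<\tau<t_+\ \text{ for the optimal alarm}. \tag{15}$$

Since $L/I(t_\pm)=X(1+o_P(1))$ and $X$ is asymptotically exponential, Eq. (5) follows. Finally, $I\sim c_\varepsilon a\,e^{a^2/\varepsilon}/4$. The centred variable in Theorem 2 therefore equals $-\log X+o_P(1)$, whose limit is standard Gumbel. ∎

**Probability of prevention**

*Proof of Theorem 3.* For an alert at a large time $t$, the growth rate peaks at $a_p=a(t)+\varepsilon\theta$. Integrating over the ramp, the descent and the hold gives

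$$E(t)=\int_0^{t+\theta}v\,dt'+v(t+\theta)F(a_p),\qquad F(x)=\frac1\kappa\int_{-b}^xe^{(x^2-x'^2)/\kappa}dx'+\frac{e^{(x^2-b^2)/\kappa}}{2b},$$

with $1/\kappa=0$ for a direct cut-off. Since $F'(x)=(1+2xF(x))/\kappa$, differentiation and Eq. (13) yield

$$E'=\Big(1+\frac\varepsilon\kappa\Big)v(t+\theta)(1+2a_pF),\qquad E=\frac{v(t+\theta)(1+2a_pF)}{2a_p}\big(1+O(a^{-2})\big).$$

Thus $E'/E=2a_p(1+\varepsilon/\kappa)+O(1/a)$, and $J=2E/I$ satisfies

$$(\log J)'=2\varepsilon\theta+\frac{2\varepsilon a_p}\kappa+O(a^{-1}). \tag{16}$$

If $\theta>0$ or $\kappa<\infty$, this derivative is at least $c>0$ for large $t$. Hence Eq. (6) has a unique large solution, and $t_*\to\infty$.

Put

$$x_*=\frac L{I(t_*)},\qquad D=\frac{2XE(t_X)}K=\frac{J(t_X)}{J(t_*)}.$$

Fix a small $\delta>0$ and a large $C$. We discard the events $|\log(X/x_*)|<\delta$ and $X\notin[1/C,C]$. Their limiting probability can be made arbitrarily small, uniformly in $x_*$, because the limit of $\log X$ has a bounded density.

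On the remaining event, Eq. (13) gives $|t_X-t_*|\ge c/\bar a$, and Eq. (16) then gives $|\log D|\ge c/\bar a$. Moreover, $D<1$ exactly when $X>x_*$. Since $E'/E=O(\bar a)$ near $t_X$,

$$\frac{2XE(t_\pm)}K=D\big(1+O(1/\log L)\big),\qquad\text{where }1/\log L=o(1/\bar a). \tag{17}$$

Two properties of the reversal are needed. First, a later alert gives a pointwise larger parameter path, and hence a larger $v_t$. Second, for $t\in[t_-,t_+]$, the peak of $v_t$ lies between $L^{1-o(1)}$ and a fixed power of $L$. Between this peak and the end of the descent, $v_t$ falls by the bounded factor $e^{b^2/\kappa}$, and afterwards it decays at rate $2b$. It therefore returns to $L^{1/2}$ at a time of order $\log L$, when the growth rate already equals $-b$.

1) *Small seed, $X<x_*$.* Take any alarm. By Eq. (15), $\hat v\ge v_{t_-}$ w.h.p. Let $t_3$ be the time at which $v_{t_-}$ returns to $L^{1/2}$. Then $t_3\le t_2$ and

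$$\int_{t_1}^{t_3}\hat v\,dt\ge E(t_-)-O(L^{1/2}).$$

By Eq. (17), the right side of Eq. (14) at $t_3$ is at most $-c/\bar a$ w.h.p. Since $U$ is positive until blow-up, the system tips before $t_3<L$.

2) *Large seed, $X>x_*$.* Take the optimal alarm. By Eq. (15), $\hat v\le v_{t_+}$ w.h.p. Equations (14) and (17) give $U\ge c/\bar a$ on $[t_1,t_2]$. There is no blow-up in this interval, and $\rho(t_2)\le C\bar aL^{1/2}$.

After $t_2$ we have $a=-b$, so $\rho-2t$ is a supermartingale until $\rho$ reaches $bK$. The conditional probability that it does so before time $L$ is at most $(\rho(t_2)+2L)/(bK)$, which tends to zero. Tipping is prevented w.h.p.

The best probability of prevention is therefore $P(X>x_*)+o(1)=e^{-x_*}+o(1)$, which is Eq. (7). For the optimal alarm, $|\tau-t_X|=o(1/\bar a)$ w.h.p., so on the retained event $X>x_*$ is equivalent to $\tau<t_*$.

If $\theta=0$ and $\kappa=\infty$, then $J\sim4/(ba)\to0$. Hence $D=(L/K)J(t_X)\to0$ in probability, and the argument of case 2 applies to every $X\in[1/C,C]$. ∎

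*Proof of the Corollary.* Write $a_*=a(t_*)$. Integrating Eq. (16) and using Eqs. (6) and (13), we find

$$\log\frac KL=\frac{(a_*+\varepsilon\theta)^2}\kappa+2\theta a_*+O(\log a_*),\qquad \log I(t_*)=\frac{a_*^2}\varepsilon+O(\log a_*).$$

In both cases of the Corollary, the first relation gives $a_*^2\sim\varepsilon_P\log L$. The second then gives $L/I(t_*)=L^{1-\varepsilon_P/\varepsilon+o(1)}$, and the claim follows from Eq. (7). ∎
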